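# Exploratory Behavior with Memory: Exact Trapping Laws and a Glassy Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walker explores a Poisson landscape in $d$ dimensions. It makes hops of length $D$ with weight $\exp(-\beta D^d)$ and avoids the last $\mu$ sites it has visited. For $\mu=0$, the mean trapping time is known to diverge at $\beta_d=\pi^{d/2}/\Gamma(d/2+1)$. We prove that this transition occurs at $\beta_d$ for every memory. For $d\ge2$ the trapping time has the tail $C_\mu t^{-\beta_d/\beta}(\ln t)^{-(d-1)\mu}$, with explicit amplitude, so the transition is discontinuous when $(d-1)\mu\ge2$. For $d\ge2$ and $\mu\ge2$ we also prove that the walker finds at most $t^{\beta^*/\beta+o(1)}$ sites in $t$ steps, where $\beta^*<2\beta_d$. At low temperature it therefore ages and is subdiffusive. For $d\ge 2$ and $\mu\le1$ there is no such phase.

---

Models of exploratory behavior [1,2] and trap models of glasses [3] meet in a simple question: can the empty regions of a random landscape slow a forager so much that it ages? We show that the answer depends on how many of its last stops the forager remembers. We locate the trapping transition for every memory. We then prove that, in two or more dimensions, a memory of two sites creates a glassy phase that shorter memories lack.

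In the tourist walk [2], the walker moves to the nearest site outside a window of recently visited ones, and ends in a cycle. Martinez, Kinouchi and Risau-Gusman [4] studied a thermal version with no window, in which a hop of length $D$ has weight $\exp(-\beta D^\alpha)$ and $\beta=1/T$. For $\alpha=d$ they found, from a first-neighbor approximation, that the mean residence time diverges when $\beta$ reaches the volume of the unit ball, $\beta_d=A_d=\pi^{d/2}/\Gamma(d/2+1)$. They associated this divergence with aging. A window of one site was treated in Ref. [5], with bounds for $d=1$ and finite connectivity. Longer windows were left open in Ref. [4] and again in Ref. [6]. Later work on them concerns crossovers in finite walks, studied numerically or in a variant with bounded hops [7].

Without memory the walk is reversible, and the theory of Mott hopping applies. Caputo and Faggionato [8] showed that, for $\alpha=d\ge2$, mixing in a box is diffusive at small $\beta$ and subdiffusive at large $\beta$. In infinite space, however, Caputo, Faggionato and Prescott [9] proved convergence to a nondegenerate Brownian motion in almost every landscape, for $d\geq 2$ and all $\alpha,\beta>0$. A divergent mean trapping time thus does not by itself make a typical walker slow. These methods rest on detailed balance, which is lost once the window holds two sites.

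Consider the infinite-size limit of the landscape of Ref. [4]. This is a Poisson process of unit density in $\mathbb R^d$, with an extra site at the starting point $X_0=0$. At step $k$ the sites $X_k,\dots,X_{k-\mu+1}$ are forbidden (none if $\mu=0$). The walker moves to an allowed site $y$ with probability

$$
W=\frac{w(|y-X_k|)}{Z},\qquad w(D)=e^{-\beta D^\alpha},\tag{1}
$$

where $Z$ is the total weight of the allowed sites. We take $\alpha\ge d$. The symbols $P$ and $\langle\cdot\rangle$ average over both landscape and walk.

Let $n(t)$ be the number of distinct sites among $X_0,\dots,X_t$. The shortest cycles have $\mu+1$ sites, so we fix any $K\ge\mu+1$ and define the trapping time $\tau_K=\max\{t:n(t)\le K\}$. For $\mu=0$ and $K=1$ this is the residence time $t_r$ of Ref. [4].

Our first result concerns $\alpha=d$. Put $\kappa=\beta_d/\beta$. *For $d\ge2$ and all $\mu$ and $K$,*

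$$
P(\tau_K\ge t)\sim C_\mu\,t^{-\kappa}(\ln t)^{-(d-1)\mu}\qquad(t\to\infty),\tag{2}
$$

*uniformly for $\beta$ in compact subsets of $(0,\infty)$. The amplitude does not depend on $K$:*

$$
C_\mu=\frac{e^{-\gamma\kappa}}{\mu!\,(\beta d^d)^\mu}\int_{(\mathbb R^d)^\mu}du_1\cdots du_\mu\,
\exp\Big[-\kappa\!\int\! d\omega\,\ln M(\omega)\Big],\qquad
M(\omega)=\frac{1+\sum_{i=1}^\mu e^{\omega\cdot u_i}}{\mu+1}.\tag{3}
$$

*Here $\gamma$ is Euler's constant, $d\omega$ is the normalized measure on the unit sphere, and $C_0=e^{-\gamma\kappa}$. For $d=1$ the tail lies between a positive multiple of $t^{-\kappa}$ and $t^{-\kappa+o(1)}$. For $\mu=0$ and every $d$,*

$$
\langle t_r\rangle=\int_0^\infty e^{-\kappa\,\mathrm{Ein}(s)}\,ds,\qquad \mathrm{Ein}(s)=\int_0^s\frac{1-e^{-u}}{u}\,du .\tag{4}
$$

Summing the tail over $t$ shows that, for every $d$ and $\mu$, $\langle\tau_K\rangle$ is finite for $\beta<\beta_d$ and infinite for $\beta>\beta_d$. Memory does not move the transition, but it changes its order. For $d\ge2$ and $\beta\uparrow\beta_d$,

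$$
\langle\tau_K\rangle\ \begin{cases}\sim e^{-\gamma}/(\kappa-1), & \mu=0,\\ \sim C_1\ln[1/(\kappa-1)], & \mu=1,\ d=2,\\ \text{stays bounded}, & (d-1)\mu\ge2.\end{cases}\tag{5}
$$

In the last case the mean is finite at $\beta_d$ and then jumps to infinity. For $\mu=0$, the exact residue $e^{-\gamma}\approx0.561$ replaces the values $1$ and $1-e^{-1}\approx0.632$ given by the two approximations of Ref. [4].

Our second result concerns typical trajectories. *Let $d\ge2$ and $\mu\ge2$. Almost surely,*

$$
\limsup_{t\to\infty}\frac{\ln n(t)}{\ln t}\le\begin{cases}\beta^*/\beta,&\alpha=d,\\0,&\alpha>d.\end{cases}\tag{6}
$$

*The same bound holds with $\langle n(t)\rangle$ or $\max_{k\le t}|X_k|$ in place of $n(t)$. The constant $\beta^*$ is the volume of an explicit union of balls, defined below. With $\phi=(1+\sqrt5)/2$,*

$$
\beta^*\le\beta_d\Big[2-2^{-(d+1)/2}+\frac1{2(\phi^d-1)}\Big]<2\beta_d.\tag{7}
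$$

*In contrast, for $d\ge2$, $\mu\le1$ and every $\beta$, there is $c>0$ such that, for large $t$,*

$$
\langle n(t)\rangle\ge c\,t/(\ln t)^3.\tag{8}
$$

For $\alpha=d$ and $\mu\ge2$, the walk is therefore subdiffusive when $\beta>2\beta^*$. It ages already when $\beta>\beta^*$, in the following sense. Choose an age $t_w$ uniformly among the first $t$ steps. The probability of finding a new site in the next $u$ steps is at most $u\langle n(t+u)\rangle/t$. For any $\epsilon>0$, this tends to zero if $u\le t^{1-\beta^*/\beta-\epsilon}$. At fixed $t_w$ the same probability tends to one as $u\to\infty$, because no finite set of sites is closed. The waiting time for a discovery thus grows at least as a power of the age, and the two limits do not commute. This is weak ergodicity breaking [3].

We now prove these statements. Below, $t$ is large, $B(x,r)$ is a ball, and $|\cdot|$ also denotes volume. The letters $c,C,\delta$ denote positive constants independent of $t$. Two preliminary facts are needed.

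The first fact integrates out the landscape. Attach a clock to the walk by letting it hop to each allowed site $y$ at rate $w(|y-X_k|)$. This leaves Eq. (1) unchanged, and $t$ will always count steps. The history up to step $k$ consists of $X_0,\dots,X_k$ and the waiting times between them. Let $S$ be the set of visited sites, let $L_x$ be the clock time spent at $x\in S$, and put

$$
\Lambda_k(y)=\sum_{x\in S}L_x\,w(|y-x|),\qquad V_k=\int\big[1-e^{-\Lambda_k(y)}\big]\,dy .
$$

Unvisited sites are never forbidden. In a given landscape, the probability density of a history is therefore its density in the landscape $S$ alone, multiplied by $e^{-\Lambda_k(y)}$ for each unvisited site $y$. Weighting a unit Poisson process by these factors gives a Poisson process of density $e^{-\Lambda_k}$, with normalization $e^{-V_k}$. The Mecke formula [10] then has two consequences. First, *given the history, the unvisited sites form a Poisson process of density $e^{-\Lambda_k(y)}$*, as in the method of soft local times [11]. Second, for $m\ge\mu$,

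$$
P[n(t)=m+1]=\frac1{m!}\int dy_1\cdots dy_m\;\mathbf E_S\big[\chi\,e^{-V_t}\big].\tag{9}
$$

Here $S=\{0,y_1,\dots,y_m\}$, $\mathbf E_S$ averages over the walk in the landscape $S$, and $\chi$ is the indicator that all of $S$ has been visited. Any further restriction on the history may be imposed on both sides.

The second fact is a cutoff. For any $q>0$ one can choose $D_c=C(\ln t)^{1/d}$ so that, outside an event of probability $O(t^{-q})$:

(a) Every ball of radius $D_c$ centered in $B(0,t^2)$ holds between $\mu+1$ and $(\ln t)^2$ sites.

(b) The first $t$ hops are shorter than $2D_c$, and $w(D_c)\le Z\le O((\ln t)^2)$ at $X_0,\dots,X_t$.

Statement (a) follows from Poisson tail bounds on a grid of $O(t^{2d})$ balls. For (b), note that $\alpha\geq d$ implies

$$
\int_{|v|\ge r}w(|v|)\,dv=O(w(r))\qquad(r\ge1).\tag{10}
$$

The total weight of all pairs of sites $x\in B(0,t^2)$, $|y-x|\ge2D_c$, thus has mean $O(t^{2d}w(2D_c))$. For large $C$, Markov's inequality bounds this weight by $t^{-q-1}w(D_c)$, outside an event of probability $t^{-q}$. By (a), some allowed site always lies within $D_c$. Each hop from $B(0,t^2)$ is then long with probability at most $t^{-q-1}$, and $t$ short hops cannot leave that ball. This gives (b).

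Let $\alpha=d$ until further notice. Equation (4) is now immediate. For $\mu=m=0$, the time $L_0$ is a sum of $t$ unit exponential variables, and $V_t=\kappa\,\mathrm{Ein}(L_0)$. Hence

$$
P(t_r\ge t)=\int_0^\infty\frac{s^{t-1}e^{-s}}{(t-1)!}\,e^{-\kappa\,\mathrm{Ein}(s)}\,ds ,
$$

and summing over $t\ge1$ gives Eq. (4). The function $e^{-\kappa\,\mathrm{Ein}}$ is the known Laplace transform of the generalized Dickman law [12].

For general memory we must sum Eq. (9) over $\mu\le m<K$. Define $R$ by $\beta R^d=\ln t$, so that $e^{-A_dR^d}=t^{-\kappa}$. By (b) with $q>\kappa+1$, we may restrict the integral to $\operatorname{diam}S\le CR$. The volume of this domain is a power of $\ln t$.

Long stays force the landscape to have voids. Suppose that $L_x\ge\delta e^{\beta R_x^d}$ for each $x$ in some subset of $S$. The integral of $e^{-\Lambda_t}$ over $B(x,R_x)$ is at most $\kappa\int_1^\infty e^{-\delta u}du/u\le\kappa/\delta$. Therefore

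$$
V_t\ge\Big|\bigcup_xB(x,R_x)\Big|-C.\tag{11}
$$

Next we estimate the $L_x$ for the walk confined to $S$. Let $N_x$ count the visits to $x$ before step $t$, and let $a$ be a most visited site. Put $\theta=(3/4)^{1/d}$, so that $w(\theta R)=t^{-3/4}$. Outside an event of probability $O(\exp(-ct^{1/5}))$, uniformly in $S$:

(i) $N_x\le2KL_x+t^{1/5}$ for every $x$.

(ii) At least $\mu+1$ sites, including $a$, have $N_x\ge\delta t$ and $L_x\ge\delta t$.

(iii) $L_y\ge\delta\,t\,w(|y-a|)$ whenever $|y-a|\le\theta R$.

For (i), each waiting time dominates an exponential variable of rate $K$, and Chernoff's bound applies. For (ii), visits to one site are at least $\mu+1$ steps apart. The $\mu$ most visited sites thus take at most $\mu t/(\mu+1)+\mu$ steps, and the next one takes at least $ct$. Now use (i).

For (iii), let $y\ne a$ and consider the $N_a\ge t/K$ visits to $a$. At each of them, either $y$ is forbidden or the next hop goes to $y$ with probability at least $w(|y-a|)/K$. Each occurrence of the first alternative comes from a different visit to $y$. Chernoff's bound, applied to every ordered pair of sites, gives $N_y\ge c\,t\,w(|y-a|)\ge ct^{1/4}$. Again use (i).

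The exceptional event is negligible in Eq. (9), and we discard it. By (ii) and Eq. (11), $e^{-V_t}\le Ct^{-\kappa}$. This proves the upper bound for $d=1$. For the lower bound in $d=1$, keep only $m=\mu$ and $|y_i|\le1$. With probability at least $1/2$ the total clock time is $O(t)$. Then $\Lambda_t(y)\le Ct\,w(|y|)$, and so $V_t\le\kappa\ln t+O(1)$.

From now on $d\ge2$. Two balls of radius $R$, with centers a distance $r\le CR$ apart, cover a volume of at least $A_dR^d+crR^{d-1}$. Consequently, if every site of $S$ has $L_x\ge ct$, then

$$
e^{-V_t}\le Ct^{-\kappa}\exp\big(-cR^{d-1}\operatorname{diam}S\big).\tag{12}
$$

The leading term is $m=\mu$, for which Eq. (12) holds by (ii). Substitute $y_i=hu_i$, where

$$
h=\frac1{\beta dR^{d-1}},\qquad h^d=\frac1{\beta d^d(\ln t)^{d-1}}.
$$

Equation (12) bounds $t^\kappa e^{-V_t}$ by the integrable function $C\exp(-c\max_i|u_i|)$, so we may take the limit at fixed $u_i$. The walker runs cyclically through the $\mu+1$ sites, at rates tending to one. Hence $\chi=1$ and $L_x/t\to1/(\mu+1)$ in probability.

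Write $y=r\omega$ and $\beta r^d=\ln t+s$, so that $dy=\kappa\,ds\,d\omega$. With $u_0=0$,

$$
\Lambda_t(y)=e^{-s}\sum_{i=0}^{\mu}\frac{L_{hu_i}}{t}\,e^{g_i},\qquad g_i=\beta\big(r^d-|y-hu_i|^d\big).
$$

For fixed $s$, $g_i\to\omega\cdot u_i$. The mean value theorem also gives $|g_i|\le C(1+|s|/\ln t)\le C+|s|/2$. Dominated convergence yields

$$
V_t-\kappa\ln t\to\kappa\int d\omega\int_{-\infty}^{\infty}\Big[1-e^{-M(\omega)e^{-s}}-\mathbf 1_{s<0}\Big]ds
=\kappa\Big[\gamma+\int d\omega\,\ln M(\omega)\Big].
$$

Including the factor $h^{d\mu}/\mu!$, this term gives Eqs. (2) and (3).

It remains to show that each term with $m>\mu$ is smaller. There are three cases.

In the first case, all sites lie within distance $1$ of $a$. By (iii), Eq. (12) applies. Its integral is $O(t^{-\kappa}(\ln t)^{-(d-1)m})$, which is negligible.

In the second case, some site $y$ at distance $r>1$ from $a$ has either $r\le\theta R$ or $L_y\ge t^{1/4}$. Then Eq. (11) applies with $R_a=R$ and $R_y^d=R^d-\min(r,\theta R)^d$. The function $r+(R^d-r^d)^{1/d}-R$ is concave, vanishes at $r=0$, and is a positive multiple of $R$ at $r=\theta R$. Thus $B(y,R_y)$ protrudes from $B(a,R)$ by at least a fixed length. Since $R_y\ge4^{-1/d}R$, the protruding cap has volume at least $cR^{(d-1)/2}$. So $e^{-V_t}\le Ct^{-\kappa}e^{-c\sqrt R}$, and the last factor beats every power of $\ln t$.

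In the remaining case, $S$ splits into an inner set within distance $1$ of $a$ and a nonempty outer set beyond $\theta R$. Every outer site has $L_y<t^{1/4}$. By (i) the walker spends $O(t^{1/4})$ steps in the outer set, and by (ii) the inner set has at least $\mu+1$ sites. Both sets are visited, so one of two things happens. Either the walker hops inward before spending clock time $Kt^{1/4}$ outside, or it hops outward during its last $O(t^{1/4})$ steps.

All rates between the two sets are at most $w(\theta R-1)=t^{-3/4+o(1)}$. From an inner site there is always an allowed inner hop of weight at least $w(2)$. Both possibilities therefore have probability at most $t^{-1/2+o(1)}$, for each of the at most $K$ choices of $a$. Since $e^{-V_t}\le Ct^{-\kappa}$, this case is negligible too.

The argument is unchanged if $\beta$ varies with $t$ and tends to a positive limit. This gives the stated uniformity and completes the proof of the first result.

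We turn to the second result, with $\alpha\ge d\ge2$ and $\mu\ge2$. The walkers counted by Eq. (2) start inside a trap. To slow a typical walker, a trap must be easier to enter than to leave, and memory makes this possible. Given a point $x$, a unit vector $e$ and a length $\rho$, define

$$
p_j=x+s_je,\qquad s_j=\rho\,\phi^{2-j},\qquad r_0=\rho,\qquad r_j=\rho\,\phi^{1-j}\quad(j\ge1).\tag{13}
$$

We call this sequence a funnel, because the walker will follow it toward $p_0$. The identity $\phi^2=\phi+1$ gives

$$
|p_j-p_{j-1}|=r_j=|p_j-p_{j+2}|\qquad(j\ge1).
$$

The only funnel points closer to $p_j$ than its target $p_{j-1}$ are $p_j$ and $p_{j+1}$, and a memory of two sites forbids both. If the balls $B_j=B(p_j,r_j)$ are otherwise empty, the walker thus makes ever longer hops without an activation barrier. A tight cluster of $\mu+1$ sites at $p_0$ then holds it behind the barrier $\rho^\alpha$.

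We define $\beta^*$ as the volume of $\bigcup_{j\ge0}B_j$ for $\rho=1$. To bound it, use an axial coordinate $s$ and a transverse distance $v$, measured from the midpoint of $p_0$ and $p_1$. Since $(|s|+\tfrac12)^2\le2s^2+\tfrac12$, the intersection $B_0\cap B_1$ contains the ellipsoid $2s^2+v^2\le\tfrac12$. Its volume is $2^{-(d+1)/2}A_d$.

For $j\ge2$, the half of $B_j$ facing $p_{j-1}$ lies in $B_{j-1}$, because $\phi>\sqrt2$. These balls add at most $\tfrac12A_d\sum_{j\ge2}\phi^{(1-j)d}$, which gives the first inequality in Eq. (7). The second is equivalent to $\phi^d-1>2^{(d-1)/2}$. This holds for $d=2$, and then for all larger $d$ by induction.

We now give the walker many chances to meet a funnel, following the idea of pioneer points of Ref. [13]. Put $\ell=(\ln t)^2$, and cover space by balls of radius $\ell$ centered on $(\ell/\sqrt d)\mathbb Z^d$. Call a step $1\le k\le t$ an *entry* if the walker is then in one of these balls for the first time. Call the entry *regular* if its history satisfies:

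(R1) All hops so far are shorter than $\ln t$.

(R2) No ball of radius $\ell$ holds more than $\ell^{d+1}$ visited sites.

(R3) The total clock time is at most $1/w(\ln t)$.

(R4) $\Lambda_k(X_k)\le\ell$.

Outside an event of probability $O(t^{-2})$, conditions (R1) and (R2) hold at time $t$ and all entries are regular. Indeed, (R1) and (R2) follow from (a) and (b). By (b), the clock time is also at most $t^2/w(D_c)\le1/w(\ln t)$, except with probability $te^{-t}$. For (R4), note that $\Lambda_k(y)$ is the integrated rate of hopping to an unvisited site $y$. It exceeds $\ell$ before $y$ is visited with probability at most $e^{-\ell}$, and only $O(t^{2d})$ sites are involved.

Fix $\epsilon>0$ and define $\rho$ by $w(\rho)=t^{-1-\epsilon}$. Choose $J\geq 2$, depending on $\epsilon$ but not on $t$, so that $w(s_J)\ge t^{-\epsilon}$. Condition on the history at a regular entry $k$. Let $x=X_k$, let $z$ be the center of a ball just entered, and put $b=|z-x|$. By (R1), $b\ge\ell/2$, and the open ball $B(z,b)$ contains no visited site. Build the funnel (13) with $e=(z-x)/b$, and surround $p_0,\dots,p_J$ by cells $Q_j=B(p_j,\eta)$, where $\eta=1/\ln t$.

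The past has not depleted these cells. To see this, take $y\in Q_j$ and an earlier visited site $v$, and put $D=|v-x|$. By (R3), the sites with $D>3\ln t$ contribute at most $w(2\ln t)/w(\ln t)\to0$ to $\Lambda_k(y)$. If $D\le3\ln t$, the inequality $|v-z|\ge b$ gives $(v-x)\cdot e\le D^2/(2b)\le9$. Hence

$$
|y-v|^2\ge D^2+(s_j-\eta)^2-18s_j-6\ge D^2+s_j^2/2 .
$$

Since $\alpha\ge2$, it follows that $w(|y-v|)\le w(D)\,w(s_J/\sqrt2)$. By (R4), these sites contribute at most $\ell\,w(s_J/\sqrt2)$. This also tends to zero, because $w(s_J/\sqrt2)$ is a negative power of $t$.

The unvisited sites therefore form a Poisson process whose density is at most $1$ everywhere and at least $1/2$ on the cells. Require exactly $\mu+1$ of them in $Q_0$, exactly one in each other cell, and none elsewhere in $U=B_0\cup\dots\cup B_J$. This event has conditional probability at least

$$
c\,\eta^{d(J+\mu+1)}e^{-|U|}\ge t^{-o(1)}e^{-\beta^*\rho^d}.
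$$

On this event, stand at a site of $Q_j$. Ignore the sites of $Q_j$ and, if $1\le j<J$, the site of $Q_{j+1}$. All other sites are at distance at least $r_j-2\eta$. For the visited ones, this holds because $B(p_j,s_j)\subset B(z,b)$ and $s_j>r_j$. Note also that $w(r_j\pm2\eta)\sim w(r_j)$.

We claim that the total weight of these other sites is at most $t^{o(1)}w(r_j)$. The cells contain boundedly many of them. By (R2), the visited sites contribute at most $\ell^{d+1}w(r_j-2\eta)+(t+1)w(\ell)$. By Eq. (10), the unvisited sites outside $U$ contribute a conditional mean of order $w(r_j)$. The same estimates bound the normalization at $x$ by $t^{o(1)}$. By Markov's inequality, all these bounds hold together with conditional probability at least $1/2$.

When they hold, the hop from $x$ to $Q_J$ has probability at least $t^{-\epsilon-o(1)}$. Each following hop from $Q_j$ to $Q_{j-1}$ has probability at least $t^{-o(1)}$, because the ignored sites are forbidden. Once the walker is in $Q_0$, some site of $Q_0$ is always allowed, with weight close to one. The escape probability per step is at most $t^{-1-\epsilon+o(1)}$, so the walker stays for $t$ steps with probability tending to one.

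Thus, after any regular entry, the walker finds at most $J+\mu+1$ further sites up to time $t$ with conditional probability at least

$$
\pi_t=t^{-\epsilon-o(1)}e^{-\beta^*\rho^d}.\tag{14}
$$

Every entry is the discovery of a new site. Apply Eq. (14) at every $(J+\mu+2)$-th regular entry. The probability of more than $i(J+\mu+2)$ regular entries is then at most $(1-\pi_t)^i$, which is at most $e^{-\ell}$ for $i=\lceil\ell/\pi_t\rceil$.

Each visited site lies in a ball of the cover that contains the origin or has been entered. Each entry accounts for boundedly many balls. By (R2), therefore,

$$
n(t)\le t^{o(1)}/\pi_t
$$

outside an event of probability $O(t^{-2})$. The factor $e^{\beta^*\rho^d}$ equals $t^{(1+\epsilon)\beta^*/\beta}$ if $\alpha=d$, and $t^{o(1)}$ if $\alpha>d$. The Borel–Cantelli lemma and $\epsilon\to0$ prove Eq. (6). The bound on $\langle n(t)\rangle$ follows because $n(t)\le t+1$. The bound on the displacement follows because (R1) gives $\max_{k\le t}|X_k|\le n(t)\ln t$.

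No funnel can work for $\mu\le1$. The walk is then a Markov chain, reversible with respect to the normalizations $Z_x$. Reversing paths, and exchanging their endpoints by the Mecke formula, gives

$$
P(X_k\text{ is a new site})=\Big\langle\frac{Z_0}{Z_{X_k}}\,\mathbf 1\{X_1,\dots,X_k\ne0\}\Big\rangle .
$$

Regard the weights as conductances, and let $G$ be the effective conductance from the origin to the exterior of $B(0,t^2)$. It equals $Z_0$ times the probability of leaving that ball before returning to the origin. By (b) with $q=2$ and the Cauchy–Schwarz inequality, the last display is at least $c(\ln t)^{-2}[\langle G\rangle-O(1/t)]$ for every $k\le t$.

To bound $G$, embed a planar square lattice of spacing $\lambda$ in $\mathbb R^d$. Call a bond open if the ball of radius $\lambda/4$ about its midpoint contains a site. For large $\lambda$ this is supercritical independent bond percolation. Sites chosen on adjacent open bonds are joined by conductances of at least $w(2\lambda)$. A flow along open bonds thus gives a flow between sites, with energy larger by at most a constant factor.

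By Abe's theorem [14], all effective resistances in the largest cluster of a box of side $L$ are $O(\ln L)$, almost surely for large $L$. Take $L$ of order $t^3$. With probability bounded below, this cluster contains the origin and extends beyond $B(0,t^2)$. Hence $\langle G\rangle\ge c/\ln t$, and summing over $k$ proves Eq. (8).

The closest related trapping result is that of Basdevant, Coupier, Gouéré and Théret [13]. Their walker chooses among a bounded number of nearest neighbors, and is eventually caught forever in a closed set. Here every hop outside the memory window remains possible, so every trap is temporary. For $\mu\le1$, detailed balance makes a deep trap as hard to enter as to leave. For $\mu\ge2$, the funnel removes the entrance barrier and keeps the exit barrier.

Some questions remain. We have not shown that $\beta^*$ is the exact onset of slow exploration, nor that the walk with $\mu\ge2$ is diffusive at high temperature. For $d=1$ and general memory we have determined only the exponent of the trapping-time tail.

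In conclusion, escape from cycles undergoes a transition at $\beta_d$ for every memory, which confirms the expectation of Ref. [4]. For $d\ge2$ the exact tail shows that memory can turn the divergence at $\beta_d$ into a jump. In these dimensions, power-law slowing of exploration is absent for $\mu\le1$ at every temperature. For every $\mu\ge2$ it is present whenever $\beta\ge2\beta_d$.

---

[1] G. M. Viswanathan *et al.*, Nature **401**, 911 (1999).

[2] G. F. Lima, A. S. Martinez, and O. Kinouchi, Phys. Rev. Lett. **87**, 010603 (2001).

[3] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992).

[4] A. S. Martinez, O. Kinouchi, and S. Risau-Gusman, Phys. Rev. E **69**, 017101 (2004); arXiv:cond-mat/0210563.

[5] S. Risau-Gusman, A. S. Martinez, and O. Kinouchi, Phys. Rev. E **68**, 016104 (2003); arXiv:cond-mat/0301147.

[6] C. A. S. Terçariol, R. S. González, and A. S. Martinez, arXiv:cond-mat/0702030.

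[7] J. M. Berbert, R. S. González, and A. S. Martinez, J. Comput. Interdiscip. Sci. **1**, 33 (2008); Phys. Rev. E **88**, 032119 (2013).

[8] P. Caputo and A. Faggionato, Ann. Appl. Probab. **17**, 1707 (2007).

[9] P. Caputo, A. Faggionato, and T. Prescott, Ann. Inst. H. Poincaré Probab. Stat. **49**, 654 (2013); arXiv:0912.4591.

[10] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[11] S. Popov and A. Teixeira, J. Eur. Math. Soc. **17**, 2545 (2015).

[12] M. D. Penrose and A. R. Wade, Adv. Appl. Probab. **36**, 691 (2004).

[13] A.-L. Basdevant, D. Coupier, J.-B. Gouéré, and M. Théret, arXiv:2606.11271.

[14] Y. Abe, Ann. Inst. H. Poincaré Probab. Stat. **51**, 935 (2015); arXiv:1306.5580.
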